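\documentclass[12pt,a4paper,final]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\providecommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\providecommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Conditional maximum entropy and superstatistics in a quantum environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis showed that superstatistics follows from the maximum entropy principle when the mean energy of a system is known conditionally on a classical environment. We extend this result to environments with a finite-dimensional quantum part, probed by arbitrary noncommuting measurements. The system remains exactly superstatistical, and its temperature distribution is given by the Bessis--Moussa--Villani measure of two Lagrange multiplier matrices. Outside the commuting case, no temperature variable exists in the joint state. For a macroscopic system of independent units we obtain the limiting distributions. The classical rule, in which temperature is read from the caloric curve, holds for all environments of dimension $d$ if and only if the entropy function of a unit is matrix concave of order $d$. For a qubit this means $3\kappa_2\kappa_4\le 5\kappa_3^2$ in terms of energy cumulants. Examples show a qubit sustaining at least three macroscopic temperatures, and the failure of superstatistics for two conserved quantities.
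\end{abstract}

\section{Introduction}

Jaynes' maximum entropy principle (MaxEnt)~\cite{Jaynes} obtains the canonical ensemble from one piece of information, the mean energy. Many steady states are not canonical, and superstatistics~\cite{Beck} describes a large class of them as mixtures over the inverse temperature,
\begin{equation}
\rho_T=\int d\beta\,P(\beta)\gamma_\beta=\int d\beta\,f(\beta)e^{-\beta H},\qquad \gamma_\beta=\frac{e^{-\beta H}}{Z(\beta)}.
\label{mixture}
\end{equation}
Here $H$ is the Hamiltonian of the system of interest, called the target, and $P=Zf$ is a probability distribution. Entropy principles have been used to select $P$ once this form is assumed~\cite{Abe,Straeten}.

Davis~\cite{Davis} derived both Eq.~\ref{mixture} and $P$ from MaxEnt. His input is the mean target energy $\bar E(G)$ at each energy $G$ of a classical environment with density of states $\Omega_G$. In terms of the caloric curve $\varepsilon=-\partial_\beta\ln Z$, the environment imposes the inverse temperature
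\begin{equation}
\mathcal B(G)=\varepsilon^{-1}(\bar E(G)),
\label{rule}
\end{equation}
and, if $\bar E$ is invertible,
\begin{equation}
P(\beta)=\frac1\eta Z(\beta)e^{\beta\varepsilon(\beta)}\,\Omega_G(G^*)\Big|\frac{\varepsilon'(\beta)}{\bar E'(G^*)}\Big|,\qquad G^*=\bar E^{-1}(\varepsilon(\beta)),
\label{davis}
\end{equation}
with $\eta$ a normalization constant. This complements his characterization of microscopic temperatures~\cite{Davis2020}. Later developments~\cite{Davisq,Closure,Fundamental} remain classical, while the quantum proposal of Rajagopal~\cite{Rajagopal} starts from a measurement transformation of the state.

The derivation of Eq.~\ref{davis} conditions on the microstate of the environment and then averages over it. A quantum environment can be probed in incompatible bases, so this step is unavailable, and there is no evident reason for a mixture with positive weights to appear.

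In this work we show that it does appear, and that Eq.~\ref{davis} is the commutative case of a more general formula. Positivity comes from Stahl's proof~\cite{Stahl} of the Bessis--Moussa--Villani (BMV) conjecture~\cite{BMV}, with the target energy in place of the coupling constant. We then determine when Eq.~\ref{rule} survives, both at finite size and in the thermodynamic limit.

Section~\ref{ratio} solves MaxEnt under noncommuting ratio constraints. Section~\ref{super} derives the temperature distribution, and Section~\ref{macro} its macroscopic limit. Examples are given in Section~\ref{examples} and conclusions in Section~\ref{conclusions}.

\section{Maximum entropy with noncommuting ratio constraints}
\label{ratio}

The target may be quantum, with discrete spectrum, or classical. Its density of states is a measure $\Omega$, not concentrated at one energy. We assume that $I=\{\beta:Z(\beta)<\infty\}$ is nonempty and open. Then $\varepsilon$ is an analytic decreasing bijection from $I$ onto the interior $J$ of the convex hull of the support of $\Omega$~\cite{Barndorff}. The canonical entropy
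\begin{equation}
s(u)=\min_\beta\,[\beta u+\ln Z(\beta)],\qquad u\in J,
\end{equation}
is analytic, with $s'=\varepsilon^{-1}$ and $s''=-1/\kappa_2$. Here and below $\kappa_n$ is the $n$th canonical cumulant of the energy.

The environment has Hilbert space $\mathbb C^d$ and trace $\tr$. For a classical target, a joint state $\rho$ is a matrix-valued density and the trace $\Tr_T$ over the target is a phase space integral. We maximize $S(\rho)=-\Tr\rho\ln\rho$ over states with $\langle|H|\rangle<\infty$. Define the $d\times d$ matrices
\begin{equation}
\sigma=\Tr_T\rho,\qquad W=\Tr_T[(H\otimes\one)\rho],\qquad \bar E=\sigma^{-1/2}W\sigma^{-1/2}.
\end{equation}
The last is a standard form of quantum conditional expectation~\cite{Accardi,Leifer}. We call $(\sigma,W)$ \emph{admissible} if $\sigma>0$, $\tr\sigma=1$ and the spectrum of $\bar E$ lies in $J$. Every full-rank state gives an admissible pair, because $\langle v,Wv\rangle/\langle v,\sigma v\rangle$ is then the mean of a distribution equivalent to $\Omega$.

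Knowing the mean energy given a measurement outcome $\Pi_k\ge0$ of the environment is the ratio constraint
\begin{equation}
\frac{\langle H\otimes\Pi_k\rangle}{\langle\one\otimes\Pi_k\rangle}=\frac{\tr\Pi_kW}{\tr\Pi_k\sigma}=\bar E_k.
\label{constraint}
\end{equation}
The $\Pi_k$ need not commute. We assume that finitely many of them sum to $\one$, and that some admissible pair $(\sigma_0,W_0)$ satisfies all the constraints. As in Ref.~\cite{Davis}, clearing denominators makes the problem linear:
\begin{equation}
\tr(BW-A\sigma)=\tr(BW_0-A\sigma_0)\qquad\text{for all }(A,B)\in\mathcal L,
\label{linear}
\end{equation}
where $\mathcal L$ is the real span of $(\one,0)$ and the pairs $(\bar E_k\Pi_k,\Pi_k)$. We allow any space $\mathcal L$ of Hermitian pairs containing $(\one,0)$ and a pair with $B=\one$. Known expectations of environment observables are thus included.

If $\mathcal L$ contains all pairs we speak of \emph{complete information}. This is what Eq.~\ref{constraint} provides when it is imposed for all rank-one projectors and the ratio is not constant. Indeed, polarization then gives
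\[
\langle v',Wv\rangle\langle v',\sigma_0v\rangle=\langle v',W_0v\rangle\langle v',\sigma v\rangle\qquad\text{for all }v,v'.
\]
For a dense set of $v$ the vectors $W_0v$ and $\sigma_0v$ are independent, and comparing linear factors in $v'$ shows that $\sigma v$ is parallel to $\sigma_0v$. Hence $\sigma=\sigma_0$ and $W=W_0$.

To solve the problem we use the usual dual function,
\begin{equation}
F(A,B)=\ln\Xi(A,B)+\tr(BW_0-A\sigma_0),\qquad \Xi=\int\Omega(dE)\tr e^{A-EB}.
\end{equation}
Since $\tr e^{A-EB}$ is within a factor $e^{\|A\|}$ of $\tr e^{-EB}$, the function $F$ is finite exactly on the open set where $B$ has spectrum in $I$. There it is differentiable, by dominated convergence. Adding a constant to $A$ leaves $F$ unchanged, so we may take $\Xi=1$. Peierls' inequality $\tr e^C\ge e^{\langle v,Cv\rangle}$ then gives
\begin{equation}
\ln Z(\langle v,Bv\rangle)\le-\langle v,Av\rangle\qquad\text{for all unit vectors }v,
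\label{peierls}
\end{equation}
and therefore
\begin{equation}
uB-A\ge s(u)\one\qquad\text{for all }u\in J.
\label{dual}
\end{equation}
Choose $u_-<u_+$ in $J$ strictly enclosing the spectrum of $\sigma_0^{-1/2}W_0\sigma_0^{-1/2}$. The matrices $\Sigma_\pm=\pm(W_0-u_\mp\sigma_0)/(u_+-u_-)$ are positive definite, and
\[
\tr(BW_0-A\sigma_0)=\sum_\pm\tr\Sigma_\pm(u_\pm B-A).
\]
By Eq.~\ref{dual}, an upper bound on this sum bounds both matrices $u_\pm B-A$, hence $A$ and $B$. Then Eq.~\ref{peierls} confines the spectrum of $B$ to a sublevel set of $Z$, which is closed and lies in $I$. We record this for later use.

\medskip
\noindent(C) \emph{Pairs that satisfy Eq.~\ref{peierls} and a fixed upper bound on $\tr(BW_0-A\sigma_0)$ form a bounded set, and the spectra of their $B$ lie in one compact subinterval of $I$.}
\medskip

It follows that $F$ attains its minimum on $\mathcal L$, at a pair with $\Xi=1$. The vanishing of its derivative along $\mathcal L$ says that the state
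\begin{equation}
\rho=\exp(\one\otimes A-H\otimes B)
\label{joint}
\end{equation}
satisfies Eq.~\ref{linear}. Any other solution $\rho'$ gives the same expectation to $\ln\rho$, so
\[
S(\rho)-S(\rho')=\Tr\rho'(\ln\rho'-\ln\rho)>0.
\]
Thus Eq.~\ref{joint} is the unique maximizer, and $S(\rho)=\min_{\mathcal L}F$. The same argument shows that any state of this form maximizes the entropy given its own $(\sigma,W)$.

\section{Conditional maximum entropy and superstatistics}
\label{super}

\subsection{The distribution of temperatures}

At target energy $E$ the state in Eq.~\ref{joint} has the block $e^{A-EB}$. The target is therefore in the state
\begin{equation}
\rho_T=\phi(H),\qquad \phi(E)=\tr e^{A-EB}.
\end{equation}
Choose a basis in which $B$ is diagonal and $A$ is diagonal within each eigenspace of $B$. Near $\zeta=\infty$ the eigenvalues of $A-\zeta B$ have analytic branches $\Lambda_j(\zeta)=A_{jj}-\zeta B_{jj}+O(1/\zeta)$. Stahl's theorem~\cite[Theorem 2]{Stahl} states that $\phi(E)=\int d\beta\,f(\beta)e^{-\beta E}$, where
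\begin{equation}
f(\beta)=\sum_je^{A_{jj}}\delta(\beta-B_{jj})+f_c(\beta),\qquad
f_c(\beta)=\sum_{B_{jj}<\beta}\oint\frac{d\zeta}{2\pi i}\,e^{\Lambda_j(\zeta)+\beta\zeta}.
\label{stahl}
\end{equation}
The contour is a large positively oriented circle. The density $f_c$ is nonnegative and vanishes outside the convex hull of the spectrum of $B$. The theorem is stated for $B\ge0$ and $E\ge0$; shifting $B$ and continuing analytically in $E$ removes both restrictions. Since $\int Zf\,d\beta=\Xi=1$, we reach our first main result.

\begin{theorem}
\label{t1}
Under the constraints in Eq.~\ref{linear}, the entropy has a unique maximizer. Its target marginal is exactly superstatistical, with $P(\beta)=Z(\beta)f(\beta)$, where $f$ is given by Eq.~\ref{stahl} and $(A,B)$ is the minimizer of $F$ on $\mathcal L$ with $\Xi=1$.
\end{theorem}

Now let the environment also have a classical variable $G$, with density of states $\Omega_G$. Suppose that constraints of the above type are given, measurably, for the conditional state $\rho_G$ at each $G$. Denote the resulting maximal entropy by $S(G)$ and the temperature distribution by $P_G$. If $G$ has density $p\,\Omega_G$, the total entropy is $\int dG\,\Omega_G\,p\,[S(\rho_G)-\ln p]$. Provided $\eta=\int dG\,\Omega_Ge^{S(G)}$ is finite, this is maximal when each $\rho_G$ is optimal and $p=e^{S(G)}/\eta$. Hence
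\begin{equation}
P(\beta)=\frac1\eta\int dG\,\Omega_G(G)\,e^{S(G)}P_G(\beta).
\label{general}
\end{equation}
For $d=1$ we have $S(G)=s(\bar E(G))$ and $P_G=\delta(\beta-\mathcal B(G))$. A change of variables then turns Eq.~\ref{general} into Eq.~\ref{davis}.

\subsection{When is there a microscopic temperature?}

We return to a purely quantum environment. In the classical theory, each temperature comes with its own state of the environment. The quantum counterpart would be
\begin{equation}
\rho=\int_I\gamma_\beta\otimes\Sigma(d\beta),
\label{hidden}
\end{equation}
with $\Sigma$ a positive matrix-valued measure. Let $(\sigma,W)$ be the pair of the maximizer.

If $[A,B]=0$, simultaneous diagonalization gives Eq.~\ref{hidden}, together with $[\sigma,W]=0$ and $B=\varepsilon^{-1}(\bar E)$. Conversely, if $[\sigma,W]=0$, the commuting matrices $B'=\varepsilon^{-1}(\bar E)$ and $A'=\ln\sigma-\ln Z(B')$ define a state of the form in Eq.~\ref{joint} with the same $(\sigma,W)$. By uniqueness, $(A',B')=(A,B)$. Moreover, setting $E=0$ in $\phi$ gives
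\[
\int f_c\,d\beta=\tr e^A-\sum_je^{A_{jj}}.
\]
By strict convexity this vanishes exactly when $A$ is diagonal, that is, when $[A,B]=0$.

Suppose now that Eq.~\ref{hidden} holds and that the support of $\Omega$ has at least three points. Then there are energies $E_-<E_0<E_+$ with
\[
R_k:=e^{A-E_kB}=\int\frac{e^{-\beta E_k}}{Z(\beta)}\,\Sigma(d\beta),\qquad k\in\{-,0,+\}.
\]
Put $z_\pm=E_\pm-E_0$. The measure $M(d\beta)=e^{-\beta E_0}Z(\beta)^{-1}R_0^{-1/2}\Sigma(d\beta)R_0^{-1/2}$ is a positive operator-valued measure (POVM), and $\int e^{-\beta z_\pm}M=R_0^{-1/2}R_\pm R_0^{-1/2}$. In particular $T=\int\beta M$ is finite. The operator Jensen inequality for the logarithm gives $\ln(R_0^{1/2}R_\pm^{-1}R_0^{1/2})\le z_\pm T$, so
\begin{equation}
z_\pm\tr R_0B=\tr R_0(\ln R_0-\ln R_\pm)\le\tr R_0\ln(R_0^{1/2}R_\pm^{-1}R_0^{1/2})\le z_\pm\tr R_0T.
\end{equation}
The first inequality compares the Umegaki and Belavkin--Staszewski relative entropies, and it is strict unless $R_0$ and $R_\pm$ commute~\cite{HiaiPetz,Hiai,HiaiMosonyi}. As $z_+$ and $z_-$ have opposite signs, equality holds throughout. Thus $[R_0,R_+]=0$, which gives $[A,B]=0$.

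\begin{theorem}
\label{t2}
If the target has at least three energies, the following are equivalent for the maximizer: (i) it has the form in Eq.~\ref{hidden}; (ii) $[\sigma,W]=0$; (iii) $[A,B]=0$; (iv) $P$ has no continuous part. In that case $B=\varepsilon^{-1}(\bar E)$.
\end{theorem}

In every other case, $d$ environment states produce a continuum of temperatures that exists only in the marginal. Damase and Khare~\cite{Damase} obtain related commutativity results from complete monotonicity of operator-valued Gibbs weights. The argument above needs only three energies.

\section{Macroscopic targets}
\label{macro}

Let the target consist of $N$ identical noninteracting units. From now on $Z$, $\varepsilon$, $s$, $\kappa_n$, $I$ and $J$ refer to one unit. We assume complete information, with data $(\sigma,Nw)$ and $(\sigma,w)$ admissible for one unit. We work in an orthonormal eigenbasis $v_j$ of $\bar u=\sigma^{-1/2}w\sigma^{-1/2}$, with eigenvalues $u_j$. The rule in Eq.~\ref{rule} suggests the distribution
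\begin{equation}
P_{\rm cl}(\beta)=\sum_j\sigma_{jj}\,\delta(\beta-\beta_j),\qquad\beta_j=\varepsilon^{-1}(u_j),
\end{equation}
which is exact for commuting data. We compare it with the distribution $P_N$ of Theorem~\ref{t1}, and write $S_N$ for the maximal entropy.

\subsection{The limiting variational problem}

Call a POVM $M$ a \emph{decomposition} of $\bar u$ if it has compact support in $J$ and $\int u\,M(du)=\bar u$. Put
\begin{equation}
\nu_M=\tr\sigma M,\qquad\Phi=\sup_M\int s\,d\nu_M.
\label{Phi}
\end{equation}
The spectral measure of $\bar u$ is a decomposition, with value $\tr\sigma s(\bar u)$, and it corresponds to $P_{\rm cl}$. Problems of this type define Matsumoto's maximal $f$-divergence~\cite{Matsumoto}, here for the convex function $-s$. He found their dual form, and showed that the spectral measure is optimal for operator convex functions but not for all convex ones.

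Write the multipliers as $(Na_N,b_N)$. Then $(a_N,b_N)$ satisfies Eqs.~\ref{peierls} and \ref{dual} for one unit, and $S_N=N\tr(b_Nw-a_N\sigma)$. Integrating Eq.~\ref{dual} against $\sigma^{1/2}M\sigma^{1/2}$ gives $S_N\ge N\Phi$. Evaluating $F$ at $(0,\beta\one)$ shows that $S_N/N$ is bounded above. By (C), the pairs $(a_N,b_N)$ are bounded, and all $b_N$ have spectrum in one compact interval $I_0\subset I$. This interval also supports every $P_N$.

For real $u$ let $\bar s(u)=\min_{\beta\in I_0}[\beta u+\ln Z(\beta)]$. This function is Lipschitz and equals $s$ on $\varepsilon(I_0)$. Let $\Omega_N$ be the density of states of the target and $g_\beta=e^{-\beta E}/Z(\beta)^N$. By the Cauchy--Schwarz inequality, $\int|\partial_\beta g_\beta|\,d\Omega_N\le\sqrt{N\kappa_2(\beta)}$. Integrating over $\beta$ yields a bound of Shtarkov's type~\cite{Shtarkov},
\begin{equation}
\int e^{-N\bar s(E/N)}\,\Omega_N(dE)=\int\max_{\beta\in I_0}g_\beta\,d\Omega_N\le1+c\sqrt N,\qquad c=\int_{I_0}\sqrt{\kappa_2}\,d\beta.
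\label{envelope}
\end{equation}

Let $M_N$ be the image of $\sigma^{-1/2}e^{Na_N-Eb_N}\sigma^{-1/2}\,\Omega_N(dE)$ under $u=E/N$. It is a POVM with mean $\bar u$, and $\nu_N=\tr\sigma M_N$ is the distribution of the energy per unit. The joint entropy exceeds that of $\rho_T$ by at most $\ln d$, so Gibbs' inequality and Eq.~\ref{envelope} give
\begin{equation}
S_N\le N\int\bar s\,d\nu_N+\ln d+\ln(1+c\sqrt N).
\label{upper}
\end{equation}
By Theorem~\ref{t1}, $\nu_N$ is the law of $\varepsilon(\beta)$, with $\beta$ drawn from $P_N$, plus an error of mean square $O(1/N)$. Its second moments are thus bounded. Also $M_N\le(\nu_N/\sigma_{\min})\one$, where $\sigma_{\min}$ is the least eigenvalue of $\sigma$.

Every subsequence therefore has a further one along which $P_N\to P$ and $M_N\to M$ weakly and $(a_N,b_N)\to(a,b)$. First moments converge, so $M$ is a decomposition, and $\nu_M$ is the image of $P$ under $\varepsilon$. From Eq.~\ref{upper},
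\[
\Phi\le\tr(bw-a\sigma)\le\int s\,d\nu_M\le\Phi,
\]
so $M$ is optimal. By Eq.~\ref{peierls} applied to a top eigenvector, $\tr e^{Na-Eb}\le d\,e^{-N\bar s(E/N)}$. Evaluating $F$ at $(Na,b)$ and using Eq.~\ref{envelope} now gives, for every $N$,
\begin{equation}
N\Phi\le S_N\le N\Phi+\ln d+\ln(1+c\sqrt N).
\label{rate}
\end{equation}

Finally, put $Y(u)=ub-a-s(u)\one\ge0$. We have shown that
\begin{equation}
\int\tr\big[\sigma^{1/2}Y(u)\sigma^{1/2}M(du)\big]=0,
\label{slack}
\end{equation}
so $M$ is carried by the zeros of the analytic function $\det Y$. If $\det Y$ vanished identically, $s(u)$ would be the least eigenvalue of $ub-a$, whose slopes lie in $I_0$. This is impossible, since $s'$ takes every value in $I$. Hence $M$ has finite support.

\subsection{When does the classical rule survive?}

Let $s[\cdot,\cdot]$ and $s[\cdot,\cdot,\cdot]$ be divided differences, extended by continuity to equal arguments. Define
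\begin{equation}
K_{ij}(u)=-s[u_i,u_j,u],\qquad Q_{ij}(u)=\sigma_{ij}K_{ij}(u),\qquad X(u)=(u-\bar u)Q(u)(u-\bar u).
\end{equation}
All entries of $K$ are positive, since $s''<0$. If $L_{ij}$ is the affine function interpolating $s$ at $u_i$ and $u_j$ (the tangent when they coincide), then $X_{ij}=\sigma_{ij}(L_{ij}-s)$. For any decomposition $\int L_{ij}\,dM_{ji}=s(u_i)\delta_{ij}$, and therefore
\begin{equation}
\tr\sigma s(\bar u)-\int s\,d\nu_M=\int\tr[X(u)M(du)].
\label{identity}
\end{equation}

Suppose that $Q(u)>0$ throughout $J$. The right-hand side is then nonnegative. For a finitely supported $M$ it vanishes only if $(u-\bar u)M(\{u\})=0$ for every $u$, that is, only if $M$ is the spectral measure. Hence $P_N\to P_{\rm cl}$.

Suppose instead that $Q(u_0)$ has a negative eigenvalue. By continuity we may assume that $u_0$ is not an eigenvalue of $\bar u$. There is then a rank-one projector $\Pi$ with $\tr X(u_0)\Pi<0$. For small $t>0$ put
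\[
C_t=(\one-t\Pi)^{1/2},\qquad\bar u_t=C_t^{-1}(\bar u-tu_0\Pi)C_t^{-1}.
\]
If $\mathsf P_t$ is the spectral measure of $\bar u_t$, then $t\Pi\delta_{u_0}+C_t\mathsf P_tC_t$ is a decomposition of $\bar u$. Its value is
\[
V(t)=ts(u_0)\tr\sigma\Pi+\tr\sigma C_ts(\bar u_t)C_t.
\]
At $t=0$ the derivative of $\bar u_t$ has entries $\Pi_{ij}[(u_i+u_j)/2-u_0]$. The Daleckii--Krein formula~\cite{Bhatia} multiplies them by $s[u_i,u_j]$ to give the derivative of $s(\bar u_t)$. The derivative of $C_ts(\bar u_t)C_t$ thus has entries $-\Pi_{ij}L_{ij}(u_0)$, and $V'(0)=-\tr X(u_0)\Pi>0$. So $\Phi>\tr\sigma s(\bar u)$, and $P_{\rm cl}$ is not a limit point of $P_N$.

We can now let the data vary. If $K(u)\ge0$, the Schur product theorem gives $Q(u)\ge\sigma_{\min}\,\mathrm{diag}\,K(u)>0$ for every $\sigma>0$. If $K(u)$ has a negative eigenvalue, so does $Q(u)$ for $\sigma$ close to the matrix with all entries $1/d$. The classical rule thus holds for all data exactly when $K(u)\ge0$ for all $u_1,\dots,u_d,u\in J$.

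By Kraus' theorem~\cite{Kraus}, as extended by Hein\"avaara~\cite{Heinavaara,Heinavaara2}, for $d\ge2$ this condition is equivalent to concavity of $s$ on Hermitian $d\times d$ matrices with spectrum in $J$. It is also equivalent to
\begin{equation}
\Big[-\frac{s^{(k+l)}(u)}{(k+l)!}\Big]_{k,l=1}^d\ge0\qquad\text{for all }u\in J.
\label{hankel}
\end{equation}
For $d=2$ this reads $3s''s''''\ge4(s''')^2$. From $d\kappa_n/du=\kappa_{n+1}/\kappa_2$ we have $s'''=\kappa_3/\kappa_2^3$ and $s''''=(\kappa_2\kappa_4-3\kappa_3^2)/\kappa_2^5$. Collecting these facts gives our second main result.

\begin{theorem}
\label{t3}
(a) The maximal entropy obeys Eq.~\ref{rate}. Every weak limit point of $P_N$ consists of finitely many temperatures, and is the image under $\varepsilon^{-1}$ of $\nu_M$ for an optimal $M$ in Eq.~\ref{Phi}.

(b) If $Q(u)>0$ for all $u\in J$, then $P_N\to P_{\rm cl}$. If some $Q(u)$ has a negative eigenvalue, no subsequence converges to $P_{\rm cl}$.

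(c) For $d\ge2$, $P_N\to P_{\rm cl}$ for all admissible data in dimension $d$ if and only if $s$ is matrix concave of order $d$. For $d=2$ this holds if and only if
\begin{equation}
3\kappa_2\kappa_4\le5\kappa_3^2\qquad\text{at every }\beta\in I.
\label{cumulants}
\end{equation}
\end{theorem}

\subsection{Fluctuations around the classical rule}

Noncommutativity leaves a trace even when the classical rule survives. Assume that $Q>0$ on $J$ and that the $u_j$ are distinct. Fix $j$, and put
\begin{equation}
\kappa=\kappa_2(\beta_j),\qquad\chi_j=Q(u_j)_{jj}\,[Q(u_j)^{-1}]_{jj}\ge1.
\end{equation}
Equality holds exactly when $\sigma_{ij}=0$ for all $i\ne j$.

We first identify $(a,b)$. By Eq.~\ref{slack}, $\sigma^{1/2}Y(u_k)\sigma^{1/2}v_k=0$ for all $k$. The difference $\sigma^{1/2}Y\sigma^{1/2}-X$ is affine in $u$. Its $(i,k)$ entry vanishes at $u_i$ and $u_k$, and for $i=k$ the zero is double because both matrices are nonnegative. Hence $\sigma^{1/2}Y\sigma^{1/2}=X$, and the whole sequence $(a_N,b_N)$ converges.

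Since $X(u_j)$ has a one-dimensional kernel, the least eigenvalue $\theta(u)$ of $ub-a$ is simple near $u_j$. There
\[
\frac1{\theta(u)-s(u)}\sim\tr Y(u)^{-1}=\tr\sigma X(u)^{-1}\sim\frac{\sigma_{jj}[Q(u_j)^{-1}]_{jj}}{(u-u_j)^2}.
\]
As $Q(u_j)_{jj}=\sigma_{jj}/2\kappa$, we obtain $\theta''(u_j)=1/(\kappa\chi_j)-1/\kappa$.

On a small interval $U$ around $u_j$, the least eigenvalue $\theta_N$ of $ub_N-a_N$ tends to $\theta$ in $C^2$. So $\theta_N-s$ has a critical point $u_{j,N}\to u_j$. Put $\beta_{j,N}=s'(u_{j,N})$ and $x=\sqrt N(u-u_{j,N})$. On $U$ we have $\phi(Nu)=e^{-N\theta_N(u)}(1+o(1))$ uniformly. By Taylor's formula, $\nu_N$ is there proportional, up to the same error, to the canonical law at $\beta_{j,N}$ weighted by $\exp(-\theta_N''x^2/2)$, with $\theta_N''$ taken at an intermediate point.

Under this canonical law, $x$ is asymptotically normal with variance $\kappa$. Chernoff's bound gives probability at most $2e^{-t^2/2\kappa'}$ to the event $\{|x|>t,\ u\in U\}$, where $\kappa'=\sup_U(-1/s'')$. For small $U$ we have $\limsup_N\sup_U|\theta_N''|<1/\kappa'$, so the weights are uniformly integrable. Conditionally on $u\in U$, the variable $x$ under $\nu_N$ is therefore asymptotically normal, with mean zero and variance $(1/\kappa+\theta''(u_j))^{-1}=\kappa\chi_j$.

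In the mixture of Theorem~\ref{t1}, the events $u\in U$ and $\varepsilon(\beta)\in U$ differ by a set of vanishing probability, and on them $\beta\to\beta_j$ in probability. Write
\[
x=\sqrt N\,[\varepsilon(\beta)-u_{j,N}]+\sqrt N\,[u-\varepsilon(\beta)].
\]
Given $\beta$, the second term is asymptotically normal with mean zero and variance $\kappa_2(\beta)$, uniformly on $I_0$. Dividing characteristic functions shows that the first is asymptotically normal with variance $\kappa(\chi_j-1)$. Since $\varepsilon'(\beta_j)=-\kappa$, we conclude as follows.

\begin{theorem}
\label{t4}
Let $Q>0$ on $J$ and let the $u_j$ be distinct. Under $P_N$ conditioned on a small neighbourhood of $\beta_j$, the variable $\sqrt N(\beta-\beta_{j,N})$ converges in law to a centred normal variable of variance $(\chi_j-1)/\kappa_2(\beta_j)$. The limiting energy distribution within this peak is normal, with $\chi_j$ times the canonical variance.
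\end{theorem}

\section{Examples}
\label{examples}

In all three examples the environment is a qubit, with Pauli matrices $\tau_x$ and $\tau_z$.

\subsection{Power-law density of states}

Take units with $\Omega(E)\propto E^\alpha$ and $\alpha>-1$, as in the example of Ref.~\cite{Davis}. Up to a constant, $s(u)=(\alpha+1)\ln u$. The logarithm is matrix concave of every order, so $P_N\to P_{\rm cl}$ with $\beta_j=(\alpha+1)/u_j$.

Put $z=u_2/u_1\ne1$ and $r^2=|\sigma_{12}|^2/(\sigma_{11}\sigma_{22})$. In units of $(\alpha+1)/u_1^2$, the entries of $K(u_1)$ are
\[
K_{11}=\frac12,\qquad K_{12}=\frac{z-1-\ln z}{(z-1)^2},\qquad K_{22}=\frac{\ln z-1+1/z}{(z-1)^2}.
\]
Hence
\begin{equation}
\frac1{\chi_1}=1-\frac{2r^2(z-1-\ln z)^2}{(z-1)^2(\ln z-1+1/z)}.
\end{equation}
The first peak of $P_N$ is asymptotically Gaussian, with relative variance $(\chi_1-1)/[N(\alpha+1)]$. The excess energy variance in the peak is of the same order as the canonical variance, however large $N$ is.

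\subsection{Three temperatures from one qubit}

Take units with energies $-1,0,1$ and degeneracies $1,n,1$, so that $Z=n+2\cosh\beta$. At $\beta=0$ we have $\kappa_2=2/(n+2)$, $\kappa_3=0$ and $\kappa_4=\kappa_2(1-3\kappa_2)$. Thus Eq.~\ref{cumulants} fails for $n\ge5$.

For explicit data, let $\bar u=m\tau_z$ and $\sigma=(\one+r\tau_x)/2$ with $0<m,r<1$. Put $\beta_m=|\varepsilon^{-1}(m)|$, $p=\ln[Z(\beta_m)/Z(0)]$ and $q=s(0)-s(m)=m\beta_m-p$. Then
\begin{equation}
Q(0)=\frac1{2m^2}\begin{pmatrix}p&rq\\ rq&p\end{pmatrix},
\end{equation}
and the classical rule fails whenever $r>p/q$. As $n\to\infty$ at fixed $m$, we have $p\to-\ln(1-m)$ and $q\sim m\ln n$. Any fixed $r>0$ therefore suffices for large $n$.

A decomposition supported on one or two points commutes with $\bar u$. By ordinary concavity its value is at most $\tr\sigma s(\bar u)<\Phi$. Every limit point of $P_N$ thus contains at least three temperatures. A classical two-state environment produces at most two.

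\subsection{Two conserved quantities}

Theorem~\ref{t1} has no analogue for energy and particle number together. Let $H$ and $H'$ commute, with joint spectrum $\{-2,\dots,2\}^2$. By the last argument of Section~\ref{ratio}, the state proportional to $\exp(-H\otimes\tau_z-H'\otimes\tau_x)$ maximizes the entropy given $\sigma$ and the conditional means of both quantities. Its marginal has weights proportional to $\cosh\sqrt{k^2+l^2}$ at $(H,H')=(k,l)$.

If this marginal were a mixture of grand canonical states, we would have $\cosh\sqrt{k^2+l^2}=\int e^{-\beta k-\beta'l}\,d\mu$ on the spectrum, with $\mu\ge0$. Expanding the square below and inserting these moments gives
\begin{equation}
\int(\cosh\beta+\cosh\beta'-2\cosh1)^2\,d\mu=2\big(\cosh\sqrt2-\cosh^21\big)<0,
\end{equation}
a contradiction. This reflects the known nonpositivity of the Weyl distribution of noncommuting observables~\cite{Anderson}. With a classical environment, conditioning on its microstate always produces such a mixture.

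\section{Concluding remarks}
\label{conclusions}

The derivation of superstatistics from conditional energy constraints in Ref.~\cite{Davis} does not require a classical environment. It holds for arbitrary noncommuting measurements, and Eq.~\ref{general} contains the classical temperature distribution as the case $d=1$. The reading of temperature as a property of the environment is more fragile. At finite size it requires commuting data. In the thermodynamic limit the classical distribution returns for all data exactly when the entropy is matrix concave, a condition on the target that ordinary thermodynamic stability does not imply.

We have assumed that the quantum part of the environment is finite-dimensional, and Section~\ref{macro} treats independent units under complete information. We have not decided convergence for individual data at which $Q\ge0$ everywhere but is somewhere singular, nor uniqueness of the limit when the classical rule fails. Neither question affects the equivalence in Theorem~\ref{t3}(c).

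\end{document}
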